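\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\FL}{\mathcal FL}
\newcommand{\ha}{\widehat}
\newcommand{\GN}{\Gamma_{\mathbf N}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title[The Zakharov--Kuznetsov equation in Fourier--Lebesgue spaces]
{Sharp well-posedness for the 2D Zakharov--Kuznetsov equation
in Fourier--Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Fourier--Lebesgue spaces $\FL^{s,p}(\R^2)$, $1\le p<\infty$, in which the Zakharov--Kuznetsov equation has a smooth local flow. This is the case if and only if $p\ge2$ and
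$s\ge\max\{\frac5{2p}-\frac32,\frac12-\frac2p\}$.
The case $p=2$ contains Kinoshita's theorem in $H^s$, $s>-1/4$. The index $s$ goes down to $-7/18$, and for $p\ge9/4$ the endpoint spaces scale like $H^{-1/2}$. For $p>9/4$ we prove norm inflation everywhere below the threshold.
\end{abstract}
\maketitle

\section{Introduction}
We study the initial value problem
\begin{equation}\label{ZK}
\partial_tu+\partial_{x_1}\Delta u=\partial_{x_1}(u^2),\qquad u(0)=u_0,
\end{equation}
for a real function $u$ on $[-T,T]\times\R^2$. This is the planar version of the model of Zakharov and Kuznetsov \cite{ZK} for ion-acoustic waves in a magnetized plasma. It conserves mass and energy, and its scaling-critical Sobolev space is $\dot H^{-1}$.

Faminskii \cite{Fa} proved global well-posedness in $H^m$, $m=1,2,\dots$. The local theory was extended to $s>3/4$ by Linares and Pastor \cite{LP}, and to $s>1/2$ by Gr\"unrock and Herr \cite{GH} and Molinet and Pilod \cite{MP}. Kinoshita \cite{Ki} reached $s>-1/4$ and showed that the flow is not $C^2$ for $s<-1/4$. Building on his estimates, Shan, Wang and Zhang \cite{SWZ} obtained global solutions for $s>-1/13$. On the Sobolev scale, iteration therefore stops three quarters of a derivative above scaling.

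For one-dimensional equations such gaps have been narrowed by changing the data spaces; see Vargas and Vega \cite{VV} and Gr\"unrock \cite{Gr}. For the modified Zakharov--Kuznetsov equation, Correia and Kinoshita \cite{CK} used anisotropic $L^2$-based spaces. As in \cite{Gr}, we use the Fourier--Lebesgue norms
\[
\|u_0\|_{\FL^{s,p}}=\|\LR\zeta^s\,\ha u_0(\zeta)\|_{L^p(\R^2)},\qquad 1\le p<\infty.
\]
Thus $\FL^{s,2}=H^s$, and $\FL^{s,p}$ scales like $H^{s+2/p-1}$. We leave out $p=\infty$, where the free evolution is not continuous in time. Our aim is to find exactly the pairs $(s,p)$ for which \eqref{ZK} has a smooth flow. We know of no earlier result for $p\ne2$.

The linear change of variables of \cite{GH}, followed by multiplication of $u$ by a constant, preserves these spaces and turns \eqref{ZK} into
\begin{equation}\label{ZKs}
\partial_tu+(\partial_x^3+\partial_y^3)u=(\partial_x+\partial_y)(u^2),\qquad u(0)=u_0.
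\end{equation}
By the \emph{solution map} we mean the map that sends real Schwartz data to the smooth solution. Put
\[
s_p=\max\Bigl\{\frac5{2p}-\frac32,\ \frac12-\frac2p\Bigr\}.
\]
The first entry is the larger one for $p<9/4$, and the second for $p>9/4$.

\begin{thm}\label{main}
Let $2\le p<\infty$ and $s\ge s_p$. Then \eqref{ZKs} is locally well-posed in $\FL^{s,p}$. More precisely, for every ball of real data in $\FL^{s,p}$ there is $T>0$ such that the solution map extends uniquely to a real-analytic map from this ball to $C([-T,T];\FL^{s,p})$.
\end{thm}

Since $s_2=-1/4$, this contains the main theorem of \cite{Ki} together with its endpoint. The smallest threshold is $s_{9/4}=-7/18$. For $p\ge9/4$ we gain a quarter of a derivative in the sense of scaling. The inequalities of Hausdorff--Young and Bernstein give the following examples.

\begin{cor}
Theorem \ref{main} applies to all data in $L^r(\R^2)$ with $4/3\le r\le2$, to all compactly supported data in $H^{-7/18}$, and to all data with $|\ha u_0(\zeta)|\lesssim\LR\zeta^{-a}$ for some $a>1/2$. One can take $(s,p)=(0,r')$ in the first case and $(s,p)=(-7/18,9/4)$ in the other two.
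\end{cor}

Embedding into $H^s$ with $s>-1/4$ requires $r>8/5$ and $a>3/4$, respectively. The next theorem shows that no pair $(s,p)$ can be added to Theorem \ref{main}.

\begin{thm}\label{neg}
Let $1\le p<\infty$ and $s\in\R$.
\begin{enumerate}
\item[(i)] If $p<2$ or $s<s_p$, then for no $T>0$ does the solution map extend to a $C^2$ map from a neighbourhood of $0$ in $\FL^{s,p}$ to $C([0,T];\FL^{s,p})$.
\item[(ii)] Let $p\ge9/4$ and $s<s_p$. For every small $t>0$ there are smooth solutions $u_n$ with $\|u_n(0)\|_{\FL^{s,p}}\to0$ and $\inf_n\|u_n(t)\|_{\FL^{s,p}}>0$. If $p>9/4$, one can have $\|u_n(t)\|_{\FL^{s,p}}\to\infty$.
\end{enumerate}
\end{thm}

We do not address global existence, nor whether a merely continuous flow can exist outside the range of Theorem \ref{main} when $p<9/4$.

The proof interpolates trilinear estimates at $p=2$, $3$ and $\infty$. At $p=2$ we use the nonlinear Loomis--Whitney inequality \cite{BCW,BHT}, as was done for the Zakharov system in \cite{BHHT} and for \eqref{ZK} in \cite{Ki}. From \cite{Ki} we take the factorization of the transversality determinant, the decomposition according to its size, and the example that gives the first entry of $s_p$. Duncan's weighted form of the inequality \cite{Du} replaces most of the tilings used there. At $p=\infty$, small transversality is an advantage, since it occurs on a small set. This compensates for part of the loss at $p=2$, except near the tangential directions found in \cite{Ki}. We show that two rotational curvatures are nonzero in those directions, which gives an estimate without loss at $p=3$. For $p>4$ we remove one nonresonant interaction by a normal form, in the spirit of \cite{Sh}.

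Section 2 collects the basic estimates. The key estimate is proved in Section 3, Theorem \ref{main} in Section 4, and Theorem \ref{neg} in Section 5.

\section{Preliminaries}
We write $\zeta=(\xi,\eta)$, $\phi(\zeta)=\xi^3+\eta^3$ and $\sigma=\tau-\phi(\zeta)$. The letters $c,C$ denote positive constants that may change from line to line. Let $\Gamma$ be the set of triples with $\zeta_1+\zeta_2+\zeta_3=0$, and let $\int_*$ denote integration over $\sum_j(\tau_j,\zeta_j)=0$. On $\Gamma$ put
\begin{gather*}
P=\xi_1\xi_2\xi_3,\qquad Q=\eta_1\eta_2\eta_3,\qquad \Phi=P+Q,\qquad A=\xi_1\eta_2-\xi_2\eta_1,\\
F=\xi_1\eta_1+\xi_2\eta_2+\xi_3\eta_3,\qquad X=|(\xi_1,\xi_2,\xi_3)|,\qquad Y=|(\eta_1,\eta_2,\eta_3)|.
\end{gather*}
Then $\sigma_1+\sigma_2+\sigma_3=-3\Phi$. With any two frequencies $\zeta_i,\zeta_j$ as coordinates on $\Gamma$, direct computation gives
\begin{equation}\label{det}
|\det(\nabla_{\zeta_i}\Phi,\nabla_{\zeta_j}\Phi)|=|AF|,\qquad F^2+3A^2=X^2Y^2.
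\end{equation}
For $\{i,j,k\}=\{1,2,3\}$, the \emph{coordinates at $k$} are defined by $\zeta_k=(\xi,\eta)$ and $\zeta_i,\zeta_j=-\frac12\zeta_k\pm(a,b)$. In these coordinates
\begin{equation}\label{coord}
\Phi=\tfrac14(\xi^3+\eta^3)-\xi a^2-\eta b^2,\qquad F=\tfrac32\xi\eta+2ab.
\end{equation}
The Jacobian of $(a,b)\mapsto(\Phi,F)$ is $-4J_k$, where
\begin{equation}\label{J}
J_k=\xi a^2-\eta b^2=\tfrac14(\xi_k^3-\eta_k^3)-P+Q.
\end{equation}
For $j=1,2$, regard $\Phi$ as a function of $(\zeta_j,\zeta_3)$ and define the rotational curvature
\[
R_j=\det\begin{pmatrix}0&\nabla_{\zeta_j}\Phi\\ (\nabla_{\zeta_3}\Phi)^T&\nabla_{\zeta_j}\nabla_{\zeta_3}\Phi\end{pmatrix}.
\]
It is homogeneous of degree $5$.

In Sections 2 and 3, $L_1,L_2,L_3\ge1$ are dyadic, and $f_j=f_j(\tau_j,\zeta_j)$ are nonnegative functions supported in $|\sigma_j|\le2L_j$. We set
\begin{gather*}
L=\max(L_1,L_2,L_3),\qquad M=\max(L_1,L_2),\\
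\Pi_p=(L_1L_2)^{1/p'}L_3^{1/p}\|f_1\|_p\|f_2\|_p\|f_3\|_{p'}.
\end{gather*}
Triples with $|\Phi|>2L$ do not contribute to $\int_*f_1f_2f_3$, and we discard them.

\begin{lem}
We have
\begin{align}
\int_*f_1f_2f_3&\lesssim L^{-1/2}\Pi_2,\label{Str}\\
\int_*|AF|^{1/2}f_1f_2f_3&\lesssim\Pi_2,\label{LW}\\
\int_*|R_1R_2|^{1/6}f_1f_2f_3&\lesssim\Pi_3.\label{Radon}
\end{align}
\end{lem}

\begin{proof}
The Strichartz estimate $\|\mathcal F^{-1}f_j\|_4\lesssim L_j^{5/12}\|f_j\|_2$ of \cite[(2.5)]{Ki}, applied to the two smaller modulations, gives \eqref{Str}.

For the other two, freeze $\sigma_1,\sigma_2,\sigma_3$ and put $g_j(\zeta)=f_j(\sigma_j+\phi(\zeta),\zeta)$. By H\"older's inequality in the $\sigma_j$, it suffices to show, uniformly in $\alpha$, that
\begin{align}
\int_\Gamma\delta(\Phi-\alpha)|AF|^{1/2}g_1g_2g_3&\lesssim\|g_1\|_2\|g_2\|_2\|g_3\|_2,\label{LW0}\\
\int_\Gamma\delta(\Phi-\alpha)|R_1R_2|^{1/6}g_1g_2g_3&\lesssim\|g_1\|_3\|g_2\|_3\|g_3\|_{3/2}.\label{Radon0}
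\end{align}

We use the following case of \cite[Theorem 1.5]{Du}. Let $S$ be an open subset of a three-dimensional algebraic variety, and let $\pi_1,\pi_2,\pi_3$ be polynomial maps to $\R^2$. Then
\[
\int_S\prod_{j=1}^3g_j(\pi_jz)\,\frac{dS(z)}{\mathrm{BL}(z)}\lesssim\prod_{j=1}^3\|g_j\|_2,
\]
with a constant depending only on dimensions and degrees. Here $\mathrm{BL}(z)$ is the best constant in the unweighted inequality for the linear maps $d\pi_j$ on $T_zS$. Take $S=\{\Phi=\alpha,\ AF\ne0\}$ and $\pi_j=\zeta_j$. If $\nabla\Phi(z)=(n_1,n_2)\in\R^2\times\R^2$, then the substitution $\zeta\mapsto(n_1\cdot\zeta,n_2\cdot\zeta)$ in each factor and the classical Loomis--Whitney inequality give
\[
\int_\Gamma\delta(n_1\cdot\zeta_1+n_2\cdot\zeta_2)\,g_1g_2g_3\le|\det(n_1,n_2)|^{-1/2}\prod_j\|g_j\|_2.
\]
Hence $\mathrm{BL}\lesssim|\nabla\Phi||AF|^{-1/2}$, and \eqref{LW0} follows.

Gressman \cite[Theorems 1 and 3]{Gre} proved that a polynomial $\Psi$ on $\R^2\times\R^2$ with rotational curvature $R$ satisfies
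\[
\iint\delta(\Psi(z,w))\,|R(z,w)|^{1/3}g(z)h(w)\,dz\,dw\lesssim\|g\|_{3/2}\|h\|_{3/2},
\]
with a constant depending only on its degree. Apply this to $\Psi=\Phi-\alpha$, $g=g_j^2$ and $h=g_3$, for $j=1,2$. The Cauchy--Schwarz inequality then gives \eqref{Radon0}.
\end{proof}

For dyadic $N_j\ge1$, define the block
\[
\GN=\{N_j\le\LR{\zeta_j}<2N_j,\ j=1,2,3\}\subset\Gamma,
\]
and put $N=\max_jN_j$ and $K=\min_jN_j$. By symmetry we always assume $N_1\le N_2$. The two largest $N_j$ are comparable, so $N_1N_3\sim NK$. Fix a large absolute constant $C_0$. There are three types of blocks, and to each we attach a modulation $L_*$:
\[
\begin{array}{lll}
\text{balanced:}&N<C_0K,&L_*=L,\\
\text{LH:}&N\ge C_0K,\ N_1=K,\quad&L_*=\max(L_2,L_3),\\
\text{HH:}&N\ge C_0K,\ N_3=K,&L_*=M.
\end{array}
\]
For a subset $E$ of a balanced or HH block and $\lambda\in2^{\mathbb Z}$, write
\[
E^\lambda=E\cap\{\lambda\le\min(|\xi_3|,|\eta_3|)<2\lambda\},\qquad \mu=\lambda N^2/K^3.
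\]

For $E\subset\GN$ and $2\le p\le\infty$, let $C_p(E)$ be the least constant such that, for all $f_j$ as above,
\begin{equation}\label{Cp}
\int_*1_E\,|\xi_3+\eta_3|\,f_1f_2f_3\le C_p(E)\,N_1^{-2/p}(N_1/N_3)^{1-2/p}\,\Pi_p.
\end{equation}
It depends on the $L_j$ and is subadditive in $E$. By H\"older's inequality, $\log C_p(E)$ is a convex function of $1/p$; we refer to this as interpolation.

For $\{i,j,k\}=\{1,2,3\}$ and fixed $\zeta_k$, let $M_k=\max(L_i,L_j)$ and
\[
m_k=\sup_{\alpha\in\R}M_k^{-1}\bigl|\{\zeta_i:(\zeta_1,\zeta_2,\zeta_3)\in E,\ |\Phi-\alpha|\le2M_k\}\bigr|.
\]
When $(\tau_k,\zeta_k)$ is fixed, the variables $(\tau_i,\zeta_i)$ in \eqref{Cp} range over a set of measure $O(L_iL_jm_k)$. This gives the first of the following bounds directly, and the second by Cauchy--Schwarz:
\begin{equation}\label{meas}
C_\infty(E)\lesssim\frac{N_3}{N_1}\sup_{\zeta_3}|\zeta_3|\,m_3,\qquad
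C_2(E)\lesssim NK\sup_{\zeta_k}\Bigl(\frac{m_k}{L_k}\Bigr)^{1/2}.
\end{equation}
Suppose that $E$ is covered by sets $\{\zeta_i\in S_n,\ \zeta_j\in S_n'\}$, where both families $(S_n)$ and $(S_n')$ have bounded overlap. By Cauchy--Schwarz in $n$, we may then compute $m_k$ for each $n$ separately in the bound for $C_2$. We refer to this as orthogonality.

\begin{lem}
Every block satisfies
\begin{equation}\label{all}
C_2(\GN)\lesssim NKL^{-1/2},\qquad C_\infty(\GN)\lesssim(N_3^3/M)^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{unb}
C_2(\GN)\lesssim(K^3/L_*)^{1/2}\ \text{ for LH and HH},\qquad C_\infty(\GN)\lesssim1\ \text{ for LH}.
\end{equation}
Balanced and HH blocks satisfy
\begin{equation}\label{lam}
C_2(\GN^\lambda)\lesssim K^3\mu^{1/2},\qquad C_\infty(\GN^\lambda)\lesssim\mu^{-1/2}\log(2+\mu K^3).
\end{equation}
\end{lem}

\begin{proof}
The first bound in \eqref{all} is \eqref{Str}. Next use the coordinates at $3$, with $|\xi|\le|\eta|$ by symmetry. For every $t$,
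\begin{equation}\label{1d}
|\{b:|\eta b^2-t|\le2M\}|\lesssim M|\eta|^{-1/2}(M+|t|)^{-1/2}.
\end{equation}
Take $t=\phi(\zeta_3)/4-\alpha-\xi a^2$ and integrate in $a$. This variable ranges over an interval of length $O(N_1)$ contained in $|a|\lesssim N$. Since $\int_0^R(1+|t'-r^2|)^{-1/2}dr\lesssim\log(2+R)$ uniformly in $t'$, we get
\begin{equation}\label{m3}
m_3\lesssim\min\bigl\{N_1(|\eta|M)^{-1/2},\ |\xi\eta|^{-1/2}\log(2+|\xi|N^2)\bigr\}.
\end{equation}
This gives the bounds for $C_\infty$ in \eqref{all} and \eqref{lam}. The bound for $C_2$ in \eqref{lam} follows from the trivial estimate $m_1\lesssim\lambda K$.

In an unbalanced block, fix a high frequency $\zeta_k$ and let the low frequency $\zeta_i$ vary in a square of side $O(K)$. One component of $\nabla_{\zeta_i}\Phi=(\xi_i^2-\xi_j^2,\eta_i^2-\eta_j^2)$ has size $N^2$ throughout the square. Hence
\begin{equation}\label{mh}
m_k\lesssim K/N^2,
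\end{equation}
which gives \eqref{unb}.
\end{proof}

\section{Proof of the key estimate}
Fix $2\le p<\infty$ and $s=s_p$. Put
\[
W=\frac{|\xi_3+\eta_3|\LR{\zeta_3}^s}{\LR{\zeta_1}^s\LR{\zeta_2}^s},\qquad
\rho=s+\frac2p=\max\Bigl\{\frac9{2p}-\frac32,\frac12\Bigr\},\qquad
G=\begin{cases}L_3,&p=2,\\ M,&p>2.\end{cases}
\]
Note that $\rho>1/p$. Let $\cH\subset\Gamma$ be the set where, in the coordinates at $3$, either
\begin{equation}\label{H}
|\eta|\ge1,\qquad|b|\le|\eta|/8,\qquad|\xi|(a^2+\eta^2)\le|\eta|^3/16,
\end{equation}
or the same holds with $(\xi,a)$ and $(\eta,b)$ interchanged. Under \eqref{H} we have $|\eta_1|\sim|\eta_2|\sim|\eta|\sim N_3$, and $|\eta|^3/8\le|\Phi|\le|\eta|^3$ by \eqref{coord}. Thus $\cH$ meets no LH block, and with $c_1=2^{-10}$,
\begin{equation}\label{Hfacts}
N_3\sim K,\qquad2c_1K^3<|\Phi|\lesssim K^3,\qquad\mu\lesssim1\qquad\text{on }\cH.
\end{equation}
Set $\cE=\emptyset$ if $p\le4$, and
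\[
\cE=\{(\zeta_1,\zeta_2,\zeta_3)\in\cH,\ |\sigma_1|\le|\Phi|,\ |\sigma_2|\le|\Phi|\}\qquad\text{if }p>4.
\]

\begin{thm}\label{key}
There is $c>0$ such that
\begin{equation}\label{keyest}
\int_*(1-1_{\cE})\,Wf_1f_2f_3\lesssim G^{-c}\,\Pi_p.
\end{equation}
\end{thm}

By \eqref{Cp}, the contribution $\int_*1_EWf_1f_2f_3$ of a set $E\subset\GN$ is $O(\widetilde C_p(E)\Pi_p)$, where
\[
\widetilde C_p(E)=K^{-\rho}(K/N)^\nu C_p(E),\qquad
\nu=\begin{cases}0,&\text{balanced},\\ 1-2/p,&\text{LH},\\ 2\rho-1,&\text{HH}.\end{cases}
\]
Always $\nu\ge0$. We have $L_*\ge G$ except in the two situations
\begin{equation}\label{mis}
\text{LH with }p>2,\qquad\text{HH with }p=2,
\end{equation}
and in both of them $\nu>0$. The following lemma sums all pieces for which there is a power of $K$ to spare.

\begin{lem}\label{room}
Suppose that sets $E_{\mathbf N}\subset\GN$ satisfy $C_p(E_{\mathbf N})\lesssim K^\kappa$. For every $\e>0$ there is $c>0$ such that, for each $K$, the total contribution of the sets with $\min_jN_j=K$ is $O(K^{\kappa-\rho+\e}G^{-c}\Pi_p)$.
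\end{lem}

\begin{proof}
We first prove crude bounds for whole blocks. For HH with $p>2$, \eqref{all}--\eqref{lam} give
\[
C_2(\GN^\lambda)\lesssim K^3\min(1,\mu)^{1/2},\qquad
C_\infty(\GN^\lambda)\lesssim K^{3/2}M^{-1/4}\max(1,\mu)^{-1/8}.
\]
Hence $\widetilde C_p(\GN^\lambda)\lesssim K^CG^{-c}\min(\mu,\mu^{-1})^c$.

In every other situation, $\widetilde C_p(\GN)\lesssim K^CG^{-c}$. For balanced blocks this follows from \eqref{all}, and for LH with $p=2$ from \eqref{unb}. In the situations \eqref{mis}, these two estimates give $C_2(\GN)\lesssim K^{3/2}(NL^{-1/2})^t$ for $0\le t\le1$. For LH we interpolate with $C_\infty\lesssim1$. If $t$ is small, the power of $N$ is absorbed by $(K/N)^\nu$.

A weighted geometric mean of these bounds and the hypothesis gives the same bounds for $E_{\mathbf N}$, with $K^{\kappa-\rho+\e}$ in place of $K^C$ and a smaller $c$.

It remains to sum with $K$ fixed. There are $O(1)$ balanced blocks. For LH, restrict $f_2,f_3$ to $\LR\zeta\sim N$ and use H\"older's inequality in $N$. For HH with $p=2$, do the same with $f_1,f_2$. For HH with $p>2$, fix $\mu$. Restrict $f_2$ to $\LR\zeta\sim N$ and $f_3$ to $\min(|\xi|,|\eta|)\sim\mu K^3/N^2$, use H\"older's inequality in $N$, and then sum in $\mu$.
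\end{proof}

Let $c_0>0$ be small, depending on $C_0$. In a block with $K\ge C_0$ define
\[
\cD=\{|F|\le c_0XY,\ |\Phi|\le c_0KN^2\},
\]
and put $\cD=\emptyset$ if $K<C_0$. We split each block into three parts:

Case 1: regular interactions, outside $\cD\cup\cH$;

Case 2: degenerate interactions, $\cD\setminus\cH$;

Case 3: interactions with output near an axis, $\cH$.

\noindent
In the next three subsections all sets are intersected with a fixed block.

\subsection{Case 1: regular interactions}
Here the symbol of the derivative is controlled pointwise by the resonance function and the transversality determinant.

\begin{prop}\label{case1}
The set $E=\GN\setminus(\cD\cup\cH)$ satisfies $C_p(E)\lesssim K^{1/p}\log(2K)$.
\end{prop}

\begin{proof}
We first show that $C_2(E)\lesssim K^{1/2}$. For $K<C_0$ this follows from \eqref{all} and \eqref{unb}. Let $K\ge C_0$ and put $\theta=|\xi_3+\eta_3|/N_3\lesssim1$. We claim that
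\begin{equation}\label{point}
\theta KN^2\lesssim|\Phi|+|AF|\qquad\text{outside }\cD.
\end{equation}
By symmetry assume $X\ge Y$, so that $X\sim N$. Write $\eta_j=t\xi_j+r_j$, where $r=(r_1,r_2,r_3)$ is orthogonal to $(\xi_1,\xi_2,\xi_3)$. Then $|t|\le1$, and $X|r|=\sqrt3|A|$ by \eqref{det}. If $|r|\le K/10$, then $|\xi_j|\sim N_j$ for all $j$, and so
\[
|P|\sim KN^2,\qquad\Phi=(1+t^3)P+O(N^2|r|),\qquad\theta\lesssim(1+t)+|r|/K.
\]
Since $1+t^3\ge\frac34(1+t)$, it follows that
\[
\theta KN^2\lesssim|\Phi|+N^2|r|.
\]
This is also true, trivially, if $|r|>K/10$. Now \eqref{point} is clear if $|\Phi|\gtrsim KN^2$, which includes the case $Y<1$. In the remaining case $Y\ge1$ and $|F|>c_0XY$, so $|AF|\gtrsim N^2|r|$. This proves \eqref{point}. As $\theta\lesssim\theta^{1/2}$, we obtain
\[
|\xi_3+\eta_3|\lesssim N_3(KN^2)^{-1/2}\bigl(L^{1/2}+|AF|^{1/2}\bigr).
\]
Now \eqref{Str} and \eqref{LW} give $C_2(E)\lesssim K^{1/2}$.

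It remains to show that $C_\infty(E)\lesssim\log(2K)$. By \eqref{unb} we may exclude LH blocks, so $N_1\sim N$ and $N_3\sim K$. Use the coordinates at $3$, with $|\xi|\le|\eta|$. If $|\eta|<1$, apply \eqref{all}. On the part where $|\eta|\ge1$ and $|b|>|\eta|/8$, we have $|\partial_b\Phi|\gtrsim K^2$; thus $m_3\lesssim N/K^2$ and $C_\infty\lesssim1$. On the rest of $E$ the last condition in \eqref{H} fails, so $\mu\gtrsim1$. There we sum \eqref{lam} over $\mu$.
\end{proof}

\subsection{Case 2: degenerate interactions}
We decompose according to the size of $F$. Put $\gamma=\min(\rho/3,1/p)$. Then $\gamma>0$ and $2\gamma\ge3/p-1$, with equality for $p\le9/4$.

\begin{prop}\label{case2}
The set $E=\cD\setminus\cH$ satisfies
\begin{equation}\label{deg}
C_p(E)\lesssim(K^3/L_*)^\gamma.
\end{equation}
In an HH block, $\mu\gtrsim1$ on $E$, and $C_p(E^\lambda)\lesssim\mu^{2/p-1}(K^3/L_*)^\gamma$. In an unbalanced block with $L\le c_1K^3$, one may replace $L_*$ in \eqref{deg} by $(K/N)^3L$.
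\end{prop}

\begin{proof}
Write $E_{\le\delta}=E\cap\{|F|\le\delta NK\}$.

\emph{Step 1: unbalanced blocks.}
Use the coordinates at the index $\ell$ of the low frequency, and assume $|a|\ge|b|$ by symmetry. Then $X\sim|a|\sim N$ and $Y\sim|b|+|\eta|$. By \eqref{coord}, the condition on $F$ gives $|b|\lesssim(c_0+C_0^{-1})|\eta|$. The condition on $\Phi$ then gives $|\xi|\lesssim(c_0+C_0^{-2})K$. The implicit constants here are absolute, so we may assume that
\begin{equation}\label{geom}
|b|,|\xi|\le|\eta|/100,\qquad K/2\le|\eta|\le2K.
\end{equation}
By \eqref{det}, $|A|\sim XY\sim NK$. Each high frequency $\zeta_k$ satisfies
\begin{equation}\label{loc}
\max(|\xi_k|,|\eta_k|)\sim N,\qquad\min(|\xi_k|,|\eta_k|)\sim K,
\end{equation}
and $|J_k|\sim N^3$ by \eqref{J}.

For any $k$ and fixed $\zeta_k$, the map $\zeta_i\mapsto(\Phi,F)$ is quadratic. By B\'ezout's theorem each value has at most four nondegenerate preimages. Changing variables, we find
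\begin{equation}\label{jac}
m_k\lesssim\delta NK/\inf|J_k|\qquad\text{on any subset of }E_{\le\delta},
\end{equation}
where the infimum is over that subset. Taking for $k$ a high index, we get
\begin{equation}\label{bil}
C_2(E_{\le\delta})\lesssim(\delta K^3/L_*)^{1/2},
\end{equation}
and $C_\infty(E_{\le\delta})\lesssim\delta$ in an LH block. In an HH block $\ell=3$. Since we are outside $\cH$, \eqref{geom} implies $|\xi|a^2\ge|\eta|^3/20$. Thus $\mu\gtrsim1$ and $|J_3|\sim\mu K^3$, and \eqref{jac} gives $C_\infty(E_{\le\delta}^\lambda)\lesssim\delta/\mu$. For HH, the following argument applies both to $E$ and, with the extra factor $\mu^{2/p-1}$, to $E^\lambda$.

If $L_*\ge K^3$, take $\delta\sim1$ and interpolate to get $C_p(E)\lesssim(K^3/L_*)^{1/p}$. This implies \eqref{deg}. Otherwise put $\delta_0=(L_*/K^3)^{1/2}$ and split $E$ into
\[
E_{\delta_0}=E_{\le\delta_0},\qquad E_\delta=E_{\le\delta}\setminus E_{\le\delta/2}\quad(\delta=2^n\delta_0\lesssim1,\ n\ge1).
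\]
By \eqref{bil} for $\delta=\delta_0$ and by \eqref{LW} for $\delta>\delta_0$, we have $C_2(E_\delta)\lesssim\delta^{-1/2}$. Interpolation gives $C_p(E_\delta)\lesssim\delta^{1-3/p}$. Therefore
\begin{equation}\label{dsum}
C_p(E)\lesssim\sum_{\delta_0\le\delta\lesssim1}\delta^{-\max(3/p-1,\,0)}\lesssim\delta_0^{-2\gamma},
\end{equation}
which is \eqref{deg}.

If $L\le c_1K^3$, then $|\Phi|\le2L$ and \eqref{geom} force $|\xi|a^2\ge|\eta|^3/5$. Hence $|J_\ell|\gtrsim K^3$, and \eqref{jac} gives $C_2(E_{\le\delta})\lesssim(\delta N^3/L_\ell)^{1/2}$. So \eqref{bil} holds with $(K/N)^3L$ in place of $L_*$. This was the only use of $L_*$, and the last assertion follows.

\emph{Step 2: the geometry of balanced blocks.}
Consider the compact set
\[
\Sigma=\{(2C_0)^{-1}\le|\zeta_j|\le2\ (j=1,2,3),\ \Phi=F=0\}\subset\Gamma.
\]
We claim that the following hold at each of its points.
\begin{enumerate}
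\item[(a)] In the coordinates at any $k$, none of $\xi,\eta,a,b$ vanishes. Also $A\ne0$.
\item[(b)] At most one of $J_1,J_2,J_3$ vanishes.
\item[(c)] If $J_3=0$, then $R_1R_2\ne0$.
\end{enumerate}

If $\xi=0$, then \eqref{coord} gives $b=\pm\eta/2\ne0$ and $a=0$, so one frequency vanishes. Thus $\xi\ne0$, and likewise $\eta\ne0$. Then $ab=-\frac34\xi\eta\ne0$, and $A\ne0$ by \eqref{det}. This proves (a).

Suppose that $J_k=0$. Then \eqref{coord} and \eqref{J} give
\begin{equation}\label{fold}
\xi a^2=\eta b^2=\tfrac18(\xi^3+\eta^3),\qquad(\xi^3+\eta^3)^2=36\xi^3\eta^3,\qquad\xi^3-\eta^3=8P.
\end{equation}
Hence $\xi^3\eta^3=2P^2$, so $\xi_k^3$ is a root of $t^2-8Pt-2P^2$. If, say, $J_1=J_2=0$, then $\xi_1^3$ and $\xi_2^3$ are the two roots, because $\xi_1\ne\xi_2$ by (a). Since $\sum_j\xi_j^3=3P$, we get $\xi_3^3=-5P$. Then $P^3=(-2P^2)(-5P)$, so $P=0$, contrary to (a). This proves (b).

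For (c), use $(\zeta_1,\zeta_3)$ as independent variables. We have $\nabla_{\zeta_1}\Phi=-2(\xi a,\eta b)$ in the coordinates at $3$. By \eqref{det} and (a), $\nabla_{\zeta_3}\Phi$ is a nonzero multiple of this vector. The mixed Hessian is $2\operatorname{diag}(\xi_2,\eta_2)$. Thus $R_1$ is a nonzero multiple of
\[
\eta_2\xi^2a^2+\xi_2\eta^2b^2=-\xi a^2\bigl(\xi\eta+(a\eta+b\xi)\bigr).
\]
Likewise $R_2$ is a nonzero multiple of $\xi\eta-(a\eta+b\xi)$. By \eqref{fold},
\[
(a\eta+b\xi)^2=\frac{(\xi^3+\eta^3)^2}{8\xi\eta}-\frac32\xi^2\eta^2=3\xi^2\eta^2.
\]
So neither quantity vanishes, which proves (c).

\emph{Step 3: the estimate for balanced blocks.}
Cover $\Sigma$ by finitely many small open balls $U\subset\Gamma$, centred at points $z\in\Sigma$. We choose $U$ so that each quantity in (a)--(c) that is nonzero at $z$ is bounded away from zero on $U$. We also require $(\zeta_k,\Phi,F)$ to be bi-Lipschitz coordinates on $U$ whenever $J_k(z)\ne0$. By compactness, these balls cover $N^{-1}\cD$ if $c_0$ is small. We may therefore replace $E$ by $E\cap NU$.

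By (a), $|A|\sim N^2$, and $|\partial_a\Phi|\sim N^2$ in the coordinates at any $k$. Hence $m_k\lesssim N^{-1}$, so $C_\infty(E)\lesssim1$ and $C_2(E)\lesssim(K^3/L)^{1/2}$. This settles the case $L\ge K^3$.

Let $L<K^3$, and decompose $E$ as in Step 1. We claim that again $C_2(E_\delta)\lesssim\delta^{-1/2}$. For $\delta>\delta_0$ this is \eqref{LW}. For $\delta=\delta_0$, choose $k$ with $L_k=L$. If $J_k(z)\ne0$, use \eqref{jac}. Otherwise $J_i(z)J_j(z)\ne0$ by (b). On $N^{-1}E_{\delta_0}$ both $\Phi$ and $F$ are $O(\delta_0)$. The two bi-Lipschitz coordinate systems show that confining $\zeta_i$ to a square of side $\delta_0N$ confines $\zeta_j$ to $O(1)$ such squares, and conversely. For each pair of squares, $m_k\lesssim\delta_0/N$. Orthogonality gives $C_2(E_{\delta_0})\lesssim(\delta_0N^3/L)^{1/2}\sim\delta_0^{-1/2}$, as claimed.

If $J_3(z)\ne0$, then $C_\infty(E_\delta)\lesssim\delta$ by \eqref{jac}, and so $C_3(E_\delta)\lesssim1$. If $J_3(z)=0$, then $|R_1R_2|\sim N^{10}$ by (c), and \eqref{Radon} gives $C_3(E_\delta)\lesssim1$. Interpolating among the exponents $2$, $3$ and $\infty$, we arrive at \eqref{dsum} in both cases.
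\end{proof}

\subsection{Case 3: output near an axis}
These interactions are nonresonant, but $\Phi$ can be stationary as a function of the input frequency.

\begin{prop}\label{case3}
The following hold.
\begin{enumerate}
\item[(i)] If $M\ge c_1K^3$, then $C_p(\cH)\lesssim K^{1/p}$.
\item[(ii)] If $p\ge4$, then $C_p(\cH)\lesssim K^{3/2-9/(2p)}\log^2(2K)$.
\item[(iii)] Let $p\le4$ and $M<c_1K^3$. If the block is HH and $p\le9/4$, then
\[
C_p(\cH^\lambda)\lesssim\mu^{3/p-1}(K^3/L_*)^\gamma.
\]
Otherwise $C_p(\cH)\lesssim K^\kappa$ for some $\kappa=\kappa(p)<\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
If $M\ge c_1K^3$, then \eqref{all} and \eqref{unb} give $C_2\lesssim K^{1/2}$ and $C_\infty\lesssim1$. This proves (i), and also (ii) for such $M$.

From now on $M<c_1K^3$, so $L_3\gtrsim K^3$ by \eqref{Hfacts}. We may assume \eqref{H}. On $\cH^\lambda$ we have $|\xi_1+\xi_2|\sim\lambda$. By orthogonality we may confine $\xi_1,\xi_2$ to intervals of length $O(\lambda)$ when estimating $C_2$. Then \eqref{1d} gives $m_3\lesssim\lambda K^{-1/2}$. Together with \eqref{all} and \eqref{lam}, this yields
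\[
C_2(\cH^\lambda)\lesssim\mu^{1/2}K^{3/4},\qquad
C_\infty(\cH^\lambda)\lesssim\min\{K^{3/2},\ \mu^{-1/2}\log(2K)\}.
\]
Interpolating and summing over dyadic $\mu\lesssim1$, we obtain
\begin{equation}\label{C4}
C_4(\cH)\lesssim K^{3/8}\log^2(2K).
\end{equation}
Interpolation with $C_\infty(\cH)\lesssim K^{3/2}$ gives (ii). In a balanced block, \eqref{all} gives $C_2(\cH)\lesssim K^{1/2}$. Interpolation with \eqref{C4} proves (iii) for such blocks, because $\rho\ge1/2$ and $\rho=3/4$ when $p=2$.

In an HH block, $|a|\sim N$ and the high frequencies satisfy \eqref{loc}. Put $\delta_0=(M/K^3)^{1/2}$. Split $\cH^\lambda$ into the part $|b|\le\delta_0K$, to which we assign $\delta=\delta_0$, and the dyadic parts $|b|\sim\delta K$ with $\delta_0<\delta\lesssim1$. In each part, for fixed $\zeta_3$ and $a$, the condition $|\Phi-\alpha|\le2M$ confines $b$ to a set of measure $O(M/(\delta K^2))$. With the same orthogonality as before,
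\[
C_2\lesssim NK\Bigl(\frac{\lambda}{\delta K^2\cdot K^3}\Bigr)^{1/2}=(\mu/\delta)^{1/2}.
\]
On the other hand $|\partial_a\Phi|\sim\lambda N$, so $m_3\lesssim\delta K/(\lambda N)$ and $C_\infty\lesssim\delta/\mu$. For $2\le q<3$ we conclude that
\[
C_q(\cH^\lambda)\lesssim\sum_\delta(\mu/\delta)^{3/q-1}\lesssim\mu^{3/q-1}(K^3/M)^{3/(2q)-1/2}.
\]
If $p\le9/4$, take $q=p$. If $9/4<p\le4$, take $9/4<q<\min(p,3)$. Summing in $\mu$ gives $C_q(\cH)\lesssim K^{9/(2q)-3/2}$, with exponent less than $1/2$. Interpolation with \eqref{C4} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
If $p>4$, then $M>c_1K^3$ on $\cH\setminus\cE$ by \eqref{Hfacts}, so only part (i) of Proposition \ref{case3} is needed. Lemma \ref{room} disposes of all pieces with a bound $K^\kappa$, $\kappa<\rho$. What remains is Case 2 and the first alternative of Proposition \ref{case3}(iii). Let $E$ be one of these pieces. Since $3\gamma\le\rho$,
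\begin{equation}\label{crit}
\widetilde C_p(E)\lesssim(K/N)^\nu L_*^{-\gamma}.
\end{equation}
For HH with $p>2$, the set $E^\lambda$ satisfies this with an extra factor $\min(\mu,\mu^{-1})^c$.

Outside the situations \eqref{mis}, the right side of \eqref{crit} is at most $G^{-\gamma}$. In those situations we claim that also
\begin{equation}\label{crit2}
\widetilde C_p(E)\lesssim(N/K)^CL^{-c}.
\end{equation}
If $L\le c_1K^3$, then $\cH$ does not contribute, and \eqref{crit2} follows from the last assertion of Proposition \ref{case2}. If $L>c_1K^3$, then \eqref{all} and \eqref{unb} give
\[
C_p(E)\lesssim(NKL^{-1/2})^{2/p}=(N/K)^{2/p}K^{1/p}(K^3/L)^{1/p},
\]
and \eqref{crit2} follows because $\rho>1/p$. Since $\nu>0$, a weighted geometric mean of \eqref{crit} and \eqref{crit2} gives $\widetilde C_p(E)\lesssim G^{-c}$ here too.

We now sum over $N$ and $K$ without loss. For balanced blocks, apply H\"older's inequality in $N$ to the pieces of $f_2,f_3$. For unbalanced blocks, the high frequencies lie in the sets \eqref{loc}, which have bounded overlap as the \emph{pair} $(N,K)$ varies. Apply H\"older's inequality in $(N,K)$ to $f_2,f_3$ for LH, and to $f_1,f_2$ for HH with $p=2$. For HH with $p>2$, fix $\mu$. The sets
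\[
\LR{\zeta_3}\sim K,\qquad\min(|\xi_3|,|\eta_3|)\sim\mu K^3/N^2
\]
also have bounded overlap in $(N,K)$. Apply H\"older's inequality to $f_2,f_3$, and then sum in $\mu$.
\end{proof}

\section{Proof of Theorem \ref{main}}
We first take $s=s_p$. Following \cite{Gr} and \cite{GTV}, define
\[
\|u\|_{\cX^\beta}=\|\LR\zeta^s\LR\sigma^\beta\ha u\|_{L^p_{\tau,\zeta}},\qquad
\|u\|_{\cY^\beta}=\|\LR\zeta^s\LR\sigma^\beta\ha u\|_{L^p_\zeta L^1_\tau}.
\]
For a small $\e_1>0$, let $\beta=1/2+\e_1$ if $p=2$, and $\beta=1/p'-\e_1$ if $p>2$. Put
\[
\cX=\cX^\beta\cap\cY^0,\qquad\cN=\cX^{\beta-1}\cap\cY^{-1}.
\]
By dominated convergence, $\cY^0$ embeds in $C_b(\R;\FL^{s,p})$. Let $S(t)=e^{-t(\partial_x^3+\partial_y^3)}$, and let $\psi\in C_c^\infty(\R)$ be real and equal to $1$ on $[-1,1]$. We have the usual linear estimates
\begin{equation}\label{lin}
\|\psi(t)S(t)u_0\|_{\cX}\lesssim\|u_0\|_{\FL^{s,p}},\qquad
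\Bigl\|\psi(t)\int_0^tS(t-t')g(t')\,dt'\Bigr\|_{\cX}\lesssim\|g\|_{\cN}.
\end{equation}
The second holds because the Fourier transform of $\psi(t)\int_0^te^{it'\sigma'}dt'$ at $\sigma$ is bounded by $C\LR{\sigma'}^{-1}(\LR{\sigma-\sigma'}^{-3}+\LR\sigma^{-3})$.

Let $B(u,u')=(\partial_x+\partial_y)(uu')$, where the product is defined by convolution of the space-time Fourier transforms. All our bounds have absolute values inside the integrals, so these convolutions converge absolutely almost everywhere. Let $B_1$ be obtained by inserting $1_{\cE}$ in the convolution, with $-(\tau_3,\zeta_3)$ as the output frequency, and let $B_0=B-B_1$. These operators preserve real-valuedness, and $B_1=0$ for $p\le4$.

\begin{lem}\label{B0}
If $\e_1$ is small, then
\[
\|B_0(u,u')\|_{\cN}+\|B_1(u,u')\|_{\cY^{-1}}\lesssim\|u\|_{\cX}\|u'\|_{\cX}.
\]
\end{lem}

\begin{proof}
Decompose into $\LR{\sigma_j}\sim L_j$. By duality and Theorem \ref{key}, the $\cX^{\beta-1}$ estimate reduces to
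\[
\sum_{L_1,L_2,L_3}G^{-c}(L_1L_2/L_3)^{1/p'-\beta}<\infty,
\]
which holds if $2\e_1<c$. For $p=2$ we are done, since $\cX^{\beta-1}\subset\cY^{-1}$.

Let $p>2$ and consider the $\cY^{-1}$ norm. Where $|\sigma_3|<|\Phi|$, we have $\max(|\sigma_1|,|\sigma_2|)>|\Phi|$. So this region lies outside $\cE$, and $L_3\lesssim M$ there. H\"older's inequality in $\tau_3$ and Theorem \ref{key} lead to the convergent sum $\sum_{L_1,L_2}\sum_{L_3\lesssim M}M^{-c}(L_1L_2)^{\e_1}$.

Where $|\sigma_3|\ge|\Phi|$, we bound $\LR{\sigma_3}^{-1}$ by $\LR\Phi^{-1}$ and integrate out $\tau_1,\tau_2$. This region contributes $O(\|u\|_{\cY^0}\|u'\|_{\cY^0})$, provided that
\begin{equation}\label{static}
\int_\Gamma\LR\Phi^{-1}Wg_1g_2g_3\lesssim\|g_1\|_p\|g_2\|_p\|g_3\|_{p'}
\end{equation}
for $g_j=g_j(\zeta_j)\ge0$. For dyadic $\Lambda\ge1$, apply Theorem \ref{key} with $L_j=8\Lambda$ to
\[
f_1=g_11_{[4\Lambda,5\Lambda]}(\sigma_1),\qquad f_2=g_21_{[0,\Lambda]}(\sigma_2),\qquad f_3=g_31_{[-12\Lambda,12\Lambda]}(\sigma_3).
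\]
The part $|\Phi|\le2\Lambda$ lies outside $\cE$, and we obtain
\[
\Lambda^2\int_{|\Phi|\le2\Lambda}Wg_1g_2g_3\lesssim\Lambda^{3-c}\|g_1\|_p\|g_2\|_p\|g_3\|_{p'}.
\]
Dividing by $\Lambda^3$ and summing gives \eqref{static}.
\end{proof}

For $p>4$, define the normal form $V$ by
\[
\ha{V(u,u')}=(i\sigma)^{-1}\ha{B_1(u,u')},\qquad\text{so that}\qquad(\partial_t+\partial_x^3+\partial_y^3)V=B_1.
\]
On $\cE$ we have $|\Phi|\le|\sigma_3|\le5|\Phi|$, hence $|\sigma_3|\sim\LR{\zeta_3}^3$. Write $v_K$ for the part of $v$ with $K\le\LR\zeta<2K$. Let $\cZ$ be the space of $v$ with $\ha v$ supported in $|\sigma|\le5\LR\zeta^3$ and with finite norm
\[
\|v\|_{\cZ}=\|v\|_{\cY^0}+\sup_KK^{-\e}\Bigl(K^{\frac52-\frac1{2p}}\|\ha v_K\|_{L^p_{\tau,\zeta}}+K^{2-\frac3p}\|\ha v_K\|_{L^1_\zeta L^p_\tau}\Bigr).
\]

\begin{lem}\label{NF}
Let $p>4$. If first $\e$ and then $\e_1$ are chosen small, the bilinear maps
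\[
V:\cX\times\cX\to\cZ,\qquad B:\cZ\times\cX\to\cN,\qquad B:\cZ\times\cZ\to\cN
\]
are bounded.
\end{lem}

\begin{proof}
Here $s=1/2-2/p>0$ and $\rho=1/2$. Let $v=V(u,u')$, where $u,u'$ have unit norm in $\cX$. The $\cY^0$ bound is contained in Lemma \ref{B0}. Proposition \ref{case3}(ii) and Lemma \ref{room}, with $L_3\sim K^3$, give after summation in $L_1,L_2$
\[
\|\ha v_K\|_p\lesssim K^{-3-s+\frac3p}K^{1-\frac9{2p}+\e}=K^{-\frac52+\frac1{2p}+\e}.
\]
For the last norm, split $v_K$ according to $\lambda$ and the input frequency $N\gtrsim K$. Each piece has spatial frequency support of area $O(K\lambda)$. By \eqref{m3} and \eqref{Hfacts}, $m_3\lesssim(K\lambda)^{-1/2}\log(2K)$. By H\"older's inequality, the restricted convolution maps $L^p\times L^p$ to $L^p$ with norm $O((L_1L_2\sup m_3)^{1/p'})$. Since $L_1,L_2\lesssim K^3$ on $\cE$,
\[
\|\ha v_K\|_{L^1_\zeta L^p_\tau}\lesssim K^{-2+6\e_1}\log(2K)\sum_{N\gtrsim K}\sum_{\lambda\lesssim K}N^{-2s}(K\lambda)^{\frac1{2p'}}\lesssim K^{-2+\frac3p+\e}.
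\]
Thus $V$ is bounded.

We estimate $B$ in $\cX^0$, which embeds in $\cN$ because $p<\infty$ and $\beta<1$. Let $\|v\|_{\cZ}=1$. Young's inequality gives
\begin{equation}\label{young}
\|\ha v_K*\ha u\|_p\le\|\ha v_K\|_{L^1_\zeta L^p_\tau}\|\ha u\|_{L^p_\zeta L^1_\tau}\le K^{-2+\frac3p+\e}\|\ha u\|_{L^p_\zeta L^1_\tau}.
\end{equation}
So the frequencies $\lesssim K$ of $u$ contribute $O(K^{-1/2+1/p+\e}\|u\|_{\cY^0})$ to $\|B(v_K,u)\|_{\cX^0}$. This is summable in $K$. By symmetry it also proves the bound on $\cZ\times\cZ$.

It remains to consider $u_N$ with $u\in\cX$ and $N\gg K$. Restrict $u_N$ to modulation $L$. By \eqref{mh} and the trivial bound, the convolution is taken over a set of measure $O(K^5\min\{1,L/(KN^2)\})$. Put $\beta_1=\beta-\e_1>1/2$. H\"older's inequality and summation in $L$ give
\[
N^s\|\ha v_K*\ha u_N\|_p\lesssim K^{\frac52-\frac9{2p}+\e}(KN^2)^{-\beta_1}\|u_N\|_{\cX}.
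\]
Take the geometric mean of this bound, with weight $\vartheta=1/(2\beta_1)$, and \eqref{young}. The result is
\[
N^{1+s}\|\ha v_K*\ha u_N\|_p\lesssim K^{e+\e}\|u_N\|_{\cX},\quad
e=(1-\vartheta)\Bigl(\frac3p-2\Bigr)+\vartheta\Bigl(\frac52-\frac9{2p}\Bigr)-\frac12.
\]
As $\e_1\to0$ we have $\vartheta\to p'/2$, and
\[
e\to-\frac{(p-3)(p-4)}{4p(p-1)}<0.
\]
The output has frequency $\sim N$. We can therefore sum over $N$ in $\ell^p$, and then over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $s>s_p$, insert the weight $\LR\zeta^{s-s_p}$ in every norm above. All the estimates remain valid, since $\LR{\zeta_3}\lesssim\LR{\zeta_1}\LR{\zeta_2}$. Put $V=0$ if $p\le4$. With $v=V(u,u)$, consider the equation
\[
u=\psi S(t)\bigl(u_0-v(0)\bigr)+\psi\int_0^tS(t-t')\bigl[B_0(u,u)+2B(v,u)+B(v,v)\bigr](t')\,dt'.
\]
By \eqref{lin} and Lemmas \ref{B0} and \ref{NF}, the right side is $\psi S(t)u_0$ plus a continuous polynomial on $\cX$ with terms of degree $2$, $3$ and $4$. For small $u_0$, the contraction principle gives a unique small solution $u\in\cX$, which depends analytically on $u_0$. The function $U=u+v\in\cY^0$ solves \eqref{ZKs} for $|t|<1$, and $U(0)=u_0$.

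Suppose that $u_0$ is Schwartz. Its translates depend smoothly in $\FL^{s,p}$ on the translation parameter. The map $u_0\mapsto U$ is analytic and commutes with translations, so all spatial derivatives of $U$ lie in $\cY^0$. Hence $\ha U\in L^1$ and $U\in C(\R;H^m)$ for every $m$. By uniqueness of smooth solutions, $U$ is the smooth solution on $[-1,1]$. Since Schwartz functions are dense in $\FL^{s,p}$, the extension is unique.

For large data use the symmetry $u\mapsto h^2u(h^3t,hx,hy)$. For $h\le1$ it multiplies the norm of the data by at most $h^{2/p+\min(s,0)}$, and this exponent is positive. Any given ball is thus mapped into the small data ball for some $h$, and we take $T=h^3$.
\end{proof}

\section{Negative result}
\begin{proof}[Proof of Theorem \ref{neg}]
The quadratic term of the solution map is $\mathcal A(u_0,u_0)$, where
\[
\mathcal A(f,g)(t)=\int_0^tS(t-t')(\partial_x+\partial_y)\bigl(S(t')f\cdot S(t')g\bigr)\,dt'.
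\]
Suppose that $\ha f,\ha g\ge0$, and that for a given output frequency $\zeta$ we have $|\Phi|\le C$ on the support of the convolution integrand. The phase $3t'\Phi$ is then small for $0<t'\le t\le t_0(C)$, so
\begin{equation}\label{low}
|\ha{\mathcal A(f,g)}(t,\zeta)|\gtrsim t\,|\xi+\eta|\,(\ha f*\ha g)(\zeta).
\end{equation}

(i) A $C^2$ extension would imply, for fixed small $t>0$,
\begin{equation}\label{C2}
\|\mathcal A(f,g)(t)\|_{\FL^{s,p}}\lesssim\|f\|_{\FL^{s,p}}\|g\|_{\FL^{s,p}}.
\end{equation}
By bilinearity and density this extends to complex data. We test it in three ways, letting $N\to\infty$. In the first two, $\ha f$ and $\ha g$ are the indicator functions of $z_1+\mathcal R$ and $z_2+\mathcal R$, where $\mathcal R$ is a rectangle centred at $0$.

First take $z_1=(N,0)$, $z_2=0$ and $\mathcal R=[-N^{-2},N^{-2}]\times[-1,1]$. Then $|\Phi|\lesssim1$, and \eqref{low} and \eqref{C2} give $N|\mathcal R|^{1/p'}\lesssim1$. Hence $p\ge2$.

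The second example is that of \cite[Section 4]{Ki}, at a different base point. Take
\[
z_1=N(1,5k),\qquad z_2=N(2,-4k),\qquad k=(3/10)^{1/3}.
\]
At $(z_1,z_2,-z_1-z_2)$ we have $\Phi=F=0$. By \eqref{det}, the gradients $\nabla_{\zeta_1}\Phi$ and $\nabla_{\zeta_2}\Phi$ are parallel there. Let $\mathcal R$ have length $N^{-2}$ in their direction and $N^{-1/2}$ in the orthogonal one. Taylor's formula gives $|\Phi|\lesssim1$, while $|\xi_3+\eta_3|\sim N$. Thus $N^{1-s}|\mathcal R|^{1/p'}\lesssim1$, that is, $s\ge\frac5{2p}-\frac32$.

Finally, let $\chi\ge0$ be smooth and even, supported in $1/2\le|r|\le3$, and equal to $1$ on $[1,2]$. Define a real Schwartz function $f_N$ and a rectangle $\Omega_N$ by
\[
\ha f_N(\xi,\eta)=\chi(\xi/N)\chi(\eta),\qquad\Omega_N=[-N^{-2},N^{-2}]\times[\tfrac52,\tfrac72].
\]
For outputs in $\Omega_N$ we have $|\Phi|\lesssim1$. Hence
\begin{equation}\label{ex3}
\|f_N\|_{\FL^{s,p}}\sim N^{s+1/p},\qquad|\ha{\mathcal A(f_N,f_N)}(t,\zeta)|\gtrsim tN\quad\text{on }\Omega_N.
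\end{equation}
Now \eqref{C2} gives $N^{1-2/p}\lesssim N^{2s+2/p}$, that is, $s\ge\frac12-\frac2p$.

(ii) We use the argument of Bejenaru and Tao \cite{BT}, combined with a change of exponent. Since $s<1/2-2/p$, we can choose $q\in[9/4,p]$ with $s+1/p<1/2-1/q$, and with $q<p$ if $p>9/4$. Let $u_N$ be the solution with data $\e N^{1/q-1/2}f_N$. These data tend to $0$ in $\FL^{s,p}$ and have norm $\sim\e$ in $\FL^{s_q,q}$. By Theorem \ref{main} at $(s_q,q)$, the solution differs from the sum of its linear and quadratic terms by $O(\e^3)$ in $\FL^{s_q,q}$. The Fourier transform of the linear term vanishes on $\Omega_N$, so \eqref{ex3} gives
\[
\|\ha u_N(t)\|_{L^q(\Omega_N)}\ge ct\e^2-C\e^3.
\]
Fix $\e$ small compared with $t$. By H\"older's inequality on $\Omega_N$,
\[
\|u_N(t)\|_{\FL^{s,p}}\gtrsim|\Omega_N|^{1/p-1/q}\,t\e^2\sim t\e^2N^{2/q-2/p}.
\]
This is bounded below, and it tends to infinity if $q<p$.
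\end{proof}

\begin{thebibliography}{99}
\bibitem{BHHT} I. Bejenaru, S. Herr, J. Holmer and D. Tataru, \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data}, Nonlinearity 22 (2009).
\bibitem{BHT} I. Bejenaru, S. Herr and D. Tataru, \emph{A convolution estimate for two-dimensional hypersurfaces}, Rev. Mat. Iberoam. 26 (2010).
\bibitem{BT} I. Bejenaru and T. Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. 233 (2006).
\bibitem{BCW} J. Bennett, A. Carbery and J. Wright, \emph{A non-linear generalisation of the Loomis--Whitney inequality and applications}, Math. Res. Lett. 12 (2005).
\bibitem{CK} S. Correia and S. Kinoshita, \emph{Global well-posedness and scattering for the 2D modified Zakharov--Kuznetsov equation}, arXiv:2507.23397.
\bibitem{Du} J. Duncan, \emph{An algebraic Brascamp--Lieb inequality}, J. Geom. Anal. 31 (2021); arXiv:2001.03141.
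\bibitem{Fa} A. V. Faminskii, \emph{The Cauchy problem for the Zakharov--Kuznetsov equation}, Differential Equations 31 (1995).
\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997).
\bibitem{Gre} P. T. Gressman, \emph{Uniform sublevel Radon-like inequalities}, J. Geom. Anal. 23 (2013); arXiv:1010.0661.
\bibitem{Gr} A. Gr\"unrock, \emph{An improved local well-posedness result for the modified KdV equation}, Int. Math. Res. Not. (2004).
\bibitem{GH} A. Gr\"unrock and S. Herr, \emph{The Fourier restriction norm method for the Zakharov--Kuznetsov equation}, Discrete Contin. Dyn. Syst. 34 (2014).
\bibitem{Ki} S. Kinoshita, \emph{Global well-posedness for the Cauchy problem of the Zakharov--Kuznetsov equation in 2D}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021); arXiv:1905.01490.
\bibitem{LP} F. Linares and A. Pastor, \emph{Well-posedness for the two-dimensional modified Zakharov--Kuznetsov equation}, SIAM J. Math. Anal. 41 (2009).
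\bibitem{MP} L. Molinet and D. Pilod, \emph{Bilinear Strichartz estimates for the Zakharov--Kuznetsov equation and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015).
\bibitem{SWZ} M. Shan, B. Wang and L. Zhang, \emph{Resonant decompositions and global well-posedness for 2D Zakharov--Kuznetsov equation in Sobolev spaces of negative indices}, arXiv:2003.07515.
\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985).
\bibitem{VV} A. Vargas and L. Vega, \emph{Global wellposedness for 1D non-linear Schr\"odinger equation for data with an infinite $L^2$ norm}, J. Math. Pures Appl. 80 (2001).
\bibitem{ZK} V. E. Zakharov and E. A. Kuznetsov, \emph{Three-dimensional solitons}, Sov. Phys. JETP 39 (1974).
\end{thebibliography}
\end{document}
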